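\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbf R}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Ep}{\mathcal E_+}
\newcommand{\dd}{\mathfrak d}
\newcommand{\ci}{c_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esslim}{ess\,lim}

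\begin{document}

\title[Invasion of boundary equilibria]{Invasion of boundary equilibria and trend to equilibrium in infinite volume for complex balanced reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Global Attractor Conjecture in infinite volume, for renormalised solutions of complex balanced reaction-diffusion systems of any order, with boundary equilibria. We first show that a sufficiently large patch of positive concentrations invades every bounded background with non-degenerate mean masses, and leaves the positive equilibrium behind. We then deduce that independent positive random initial data almost surely converge to the positive equilibrium. The diffusion coefficients are arbitrary for a large class of closed networks, which includes those with at most two conservation laws and those built from primary species. In dimensions up to three, every complex balanced network is covered if its diffusion coefficients differ by at most a factor of two. The main step is to prove that positive and boundary equilibria cannot coexist on diffusive scales.
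\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main results}

Since the work of Horn and Jackson \cite{HJ}, a central question about complex balanced reaction networks has been whether a mixture containing all species must approach the strictly positive equilibrium, or whether some species can die out. This paper treats that question for a mixture that fills the whole space, or a vessel of arbitrarily large volume.

Consider $N$ species and finitely many reactions $y_r\to y_r'$, with $y_r,y_r'\in\mathbb N^N$ and rate constants $k_r>0$. The concentrations $c=(c_1,\dots,c_N)$ solve
\begin{equation}\label{sys}
\partial_tc-\DD\Delta c=\RR(c):=\sum_rk_rc^{y_r}(y_r'-y_r),\qquad c(0)=c_0\ge0,
\end{equation}
where $\DD=\mathrm{diag}(d_1,\dots,d_N)$ and $d_i>0$. We always assume that the network is \emph{complex balanced}: there is $\ci\in\R^N_{>0}$ with
\[
\sum_{r:\,y_r=y}k_r\ci^{y_r}=\sum_{r:\,y_r'=y}k_r\ci^{y_r}\qquad\text{for every complex }y.
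\]
Let $\K$ be the space of \emph{conservation laws}, that is, of vectors orthogonal to all $y_r'-y_r$. Let $\Q$ be a matrix whose rows are a basis of $\K$, and put
\[
\M=\Q\,\R^N_{\ge0},\qquad \M^\circ=\Q\,\R^N_{>0}.
\]
By \cite{HJ}, the positive equilibria form the set $\Ep=\{\ci\exp(q):q\in\K\}$, and all of them are complex balanced. Each $m\in\M^\circ$ is the mass vector of exactly one of them, which we denote by $\mathbf e(m)$ and which depends smoothly on $m$. There may also be \emph{boundary equilibria}, lying in $\partial\R^N_{\ge0}$, with the same masses. The relative entropy density is
\[
E(c|b)=\sum_i\Psi(c_i;b_i),\qquad \Psi(x;y)=x\log(x/y)-x+y .
\]

For the ODE $b'=\RR(b)$, the Global Attractor Conjecture states:
\begin{equation}\label{GAC}
b(0)\in\R^N_{>0}\quad\Longrightarrow\quad b(t)\to\mathbf e(\Q b(0))\quad\text{as }t\to\infty .
\end{equation}
A proof was proposed by Craciun \cite{Cra}. The statement now follows from the machine-checked persistence theorem of the preprint \cite{OAI}; see \cite[Theorem 3.24]{LH}.

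In a fixed bounded vessel, Desvillettes, Fellner and Tang \cite{DFT} proved exponential convergence in the absence of boundary equilibria, and \cite{FT} extended this to all renormalised solutions. Particular networks with boundary equilibria are studied in \cite{DFT,CJPT,NT}. These results depend on the size of the vessel.

Much less is known on $\R^n$. By the theory of Gallay and Slijep\v cevi\'c \cite{GS1,GS2}, bounded solutions in dimensions $n\le2$ approach the \emph{set} of equilibria at most times, and for $\mathcal A\rightleftharpoons2\mathcal B$ on the line they do so at all times. Mielke and Schindler \cite{MS} obtained convergence to similarity profiles for two species. These results do not decide between a positive and a boundary equilibrium with the same masses. The usual tools for such a decision are the comparison principle \cite{AW} or an $L^2$ gradient structure \cite{Ris}, and \eqref{sys} has neither in general.

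\medskip
To state our hypotheses we need some terminology.

\begin{definition}[Moieties and faces]\hfill\\
A \emph{moiety} is a generator of an extreme ray of the cone $\K\cap\R^N_{\ge0}$; we fix one generator for each ray. A non-empty set $F$ of moieties is a \emph{face} if, for some $c\in\R^N_{\ge0}$, it consists of exactly those moieties $q$ with $q\cdot c=0$.

A face $F$ is \emph{simple} if it has one element, or if its elements can be scaled to integer vectors in such a way that every $q\in F$ has a \emph{carrier}: a species $i(q)$ with $q_{i(q)}=1$ and $q'_{i(q)}=0$ for all other $q'\in F$.
\end{definition}

We assume \emph{one} of the following two conditions.
\begin{itemize}
\item[(H1)] $\K$ contains a strictly positive vector, and some moiety belongs to all faces that are not simple. The $d_i$ are arbitrary.
\item[(H2)] The network is arbitrary. Whenever $i$ and $j$ lie in the support of the same moiety, $d_i/d_j\le2$ if $n\le3$, and $d_i/d_j<1+1/n$ if $n\ge4$.
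\end{itemize}
Condition (H1) depends only on $\K$. It restricts neither the order of the reactions nor the set of boundary equilibria. Among networks that conserve a total mass, it holds in each of the following cases:
\begin{itemize}
\item there are at most two independent conservation laws, as in all the examples with boundary equilibria in \cite{DFT};
\item all species are built from primary species, that is, the set of all moieties is simple;
\item at most one face is not simple, as for the stoichiometry of $\mathcal A+\mathcal B\rightleftharpoons\mathcal C+\mathcal D$.
\end{itemize}
Condition (H2) is empty for networks without moieties.

\begin{definition}[Renormalised solutions]\label{def:sol}\hfill\\
A function $c\ge0$ is a \emph{renormalised solution} of \eqref{sys} on $\R^n$ if $\sqrt c\in L^2_{loc}([0,\infty);H^1_{loc})$, if $\sup_x\int_{B_1(x)}E(c(t)|\ci)$ is essentially bounded on bounded time intervals, and if
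\begin{equation}\label{ren}
\partial_t\xi(c)=\dv\sum_id_i\partial_i\xi(c)\nabla c_i-\sum_{i,j}d_i\partial_i\partial_j\xi(c)\nabla c_i\cdot\nabla c_j+\xi'(c)\RR(c)
\end{equation}
holds in distributions, with initial value $\xi(c_0)$, for all smooth $\xi$ with compactly supported derivative.
\end{definition}

In a cube $(0,L)^n$ with Neumann conditions, global renormalised solutions exist for every complex balanced network and all bounded data \cite{Fis15}, and each of them has bounded entropy \cite{Fis17}. Their even reflections are solutions in the sense of Definition \ref{def:sol}. For existence on $\R^n$, see Remark \ref{rem:exist}. We never assume that a solution is bounded or unique.

\medskip
\textbf{Our first result} says that the positive equilibrium invades. We say that a solution \emph{converges to $\ci$} if
\begin{equation}\label{conv}
\esslim_{t\to\infty}\ \sup_{|x|\le A\sqrt t}\ \int_{B_1(x)}E(c(t,y)|\ci)\,dy=0\qquad\text{for every }A>0 .
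\end{equation}

\begin{theorem}[Invasion from a nucleus]\label{thm:inv}\hfill\\
Let $n\ge1$ and assume \textup{(H1)} or \textup{(H2)}. Let $c_*:\R^n\to\R^N_{\ge0}$ be bounded and measurable. Assume that for some $m_\infty\in\M^\circ$,
\[
\fint_{x+(-\lambda,\lambda)^n}\Q c_*\to m_\infty\qquad\text{as }\lambda\to\infty,\text{ uniformly in }x .
\]
Then for every $b_0\in\R^N_{>0}$ there is $\rho_0$ with the following property. If $\rho\ge\rho_0$, $c_0=b_0$ on $B_\rho(0)$ and $c_0=c_*$ elsewhere, then every renormalised solution of \eqref{sys} converges to $\mathbf e(m_\infty)$.
\end{theorem}

The background $c_*$ may be any boundary equilibrium with masses in $\M^\circ$. It may also be a periodic or almost periodic arrangement in which several species are absent.

\begin{remark}[The nucleus must be large]
Consider $\mathcal A+2\mathcal B\rightleftharpoons3\mathcal B$ with unit rate constants and $c_*=(1,0)$. Squares $[0,K]^2$ are invariant, so the classical solution satisfies $\partial_tc_2\le d_2\Delta c_2+Kc_2^2$. If $n\ge3$ and $\rho$ is small, then $c_2\to0$ uniformly \cite{Wei}. Thus the mere presence of all species does not imply \eqref{conv} on $\R^n$.
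\end{remark}

\textbf{Our second result} shows that a disordered mixture contains such nuclei, and therefore selects the positive equilibrium. Divide $\R^n$ into cubic grains of any side $\ell>0$. Let $c_0$ be constant on each grain, with independent, identically distributed, bounded values in $\R^N_{\ge0}$.

\begin{theorem}[Global attraction in infinite volume]\label{thm:rand}\hfill\\
Let $n\ge1$ and assume \textup{(H1)} or \textup{(H2)}. Assume that a grain contains all species with positive probability, and let $\ci=\mathbf e(\Q\,\mathbb Ec_0)$.
\begin{itemize}
\item[(i)] Almost surely, every renormalised solution on $\R^n$ converges to $\ci$.
\item[(ii)] For every $\eps>0$ there are deterministic $T,\kappa>0$ with the following property. Almost surely, for all sufficiently large $L$, every renormalised solution of the Neumann problem in $\Omega=(0,L)^n$ with datum $c_0|_\Omega$ satisfies
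\[
\fint_\Omega E(c(t)|c^\Omega)\,dx\le\eps\,e^{-\kappa(t-T)/L^2}\qquad\text{for a.e. }t\ge T,
\]
where $c^\Omega=\mathbf e(\fint_\Omega\Q c_0)$.
\end{itemize}
\end{theorem}

\begin{remark}[Scope]
Statement \eqref{GAC} is used for a single trajectory, the one starting from the state $b_0$ of the nucleus. It is not needed if $b_0$ is an equilibrium. We do not treat systems for which both (H1) and (H2) fail. The invasion is shown to be faster than any multiple of $\sqrt t$, but we do not prove a linear speed. The constants $\rho_0$ and $T$ come from compactness arguments and are not explicit.
\end{remark}

The proof has two main steps.
\begin{itemize}
\item[(i)] \emph{Non-coexistence.} On a large diffusive scale the solution is in chemical equilibrium almost everywhere, and $\sqrt c$ is bounded in $L^2H^1$. A region of positive equilibria can therefore border a region of boundary equilibria only along a sheet on which some moiety vanishes. The density $w$ of a moiety solves $\partial_tw=\Delta(aw)$ with a merely measurable coefficient $a$, and this equation gives no pointwise lower bound. We show that such sheets are nevertheless impossible. Under (H1) we derive a one-sided chain rule for the positive phase and use it to remove the simple faces one after another. What remains is a supersolution supported in the positive phase, and this must be positive almost everywhere. Under (H2) an explicit barrier shows that $1/w$ is integrable.
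\item[(ii)] \emph{Induction on scales.} Once the positive phase fills a larger ball, the localised entropy inequality brings the solution close to $\ci$ there. Step (i) can then be applied on the next scale.
\end{itemize}
We borrow the truncations of Fischer \cite{Fis17}, the localised entropy of \cite{GS1}, Moser's logarithmic test functions \cite{Mos}, and the compactness method of \cite{AL}. The barrier is modelled on the anomalous similarity solutions of Barenblatt's equation \cite{KPV}. Growth from a rare large nucleus is a familiar device in bootstrap percolation \cite{vE}.

\medskip
\noindent\textbf{Outline:} Section \ref{sec:loc} contains the entropy estimates, which hold for all complex balanced systems. Non-coexistence is proved in Section \ref{sec:phase}, and the two theorems in Section \ref{sec:conv}. Three auxiliary proofs are given in the Appendix.

\medskip
\noindent\textbf{Notations:}
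\begin{itemize}
\item Functions and products of vectors are taken componentwise. From now on $\ci$ is the limit equilibrium of the theorem under consideration, and $|c_0|\le K$. Constants $C,\kappa>0$ may depend on $n$, $K$, $\ci$, $\DD$ and the network.
\item We write $h(c)=E(c|\ci)$, $H(c)=\sum_id_i\Psi(c_i;c_{\infty,i})$ and $X(c)=\min\{1,\dist(c,\Ep)\}$.
\item $\omega_R$ is the probability density proportional to $\exp(-\sqrt{1+|x|^2/R^2})$, and $\av f_{R,z}=\omega_R*f(z)$. We often omit the centre $z$. Note that $|\nabla\omega_R|\le\omega_R/R$, $|\Delta\omega_R|\le C\omega_R/R^2$, and $\omega_R\le(R'/R)^n\omega_{R'}$ for $R\le R'$.
\item $P_\tau=e^{\tau\Delta}$. The kernels of $P_\tau$ and $\tau\Delta P_\tau$ are bounded by $C\omega_{\sqrt\tau}$. For $f\ge0$ and $\tau\le R^2$ we have $C^{-1}\av f_R\le\av{P_\tau f}_R\le C\av f_R$.
\item $\theta$ is a smooth non-increasing function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.
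\end{itemize}

\section{Localised entropy estimates}\label{sec:loc}

\subsection{Positive equilibria}
Let $D(c)=-\RR(c)\cdot\log(c/\ci)$, extended to $\partial\R^N_{\ge0}$ by lower semicontinuity. By \cite[Proposition 2.1]{DFT} and the inequality $\Psi(x;y)\ge(\sqrt x-\sqrt y)^2$,
\[
D(c)=\sum_rk_r\ci^{y_r}\Psi\Big(\frac{c^{y_r}}{\ci^{y_r}};\frac{c^{y_r'}}{\ci^{y_r'}}\Big)\ \ge\ G(c):=\sum_rk_r\ci^{y_r}\Big(\Big(\frac c{\ci}\Big)^{y_r/2}-\Big(\frac c{\ci}\Big)^{y_r'/2}\Big)^2 .
\]
The strictly positive zeros of $G$ are the points of $\Ep$. Neither $D$ nor $G$ changes if $\ci$ is replaced by another point of $\Ep$. Put $S(m)=h(\mathbf e(m))$. Since $\log(\mathbf e(m)/\ci)\in\K$,
\begin{equation}\label{pyth}
h(c)-S(\Q c)=E(c|\mathbf e(\Q c))\qquad\text{if }\Q c\in\M^\circ .
\end{equation}
For a moiety $q$, let $w_q$ be the linear form with $w_q(\Q c)=q\cdot c$. By Farkas' lemma, $\M$ is the set where all $w_q\ge0$, and $\M^\circ$ is the set where all $w_q>0$.

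\begin{lemma}\label{lem:geo}
Let $c$ belong to the closure of $\Ep$. If $c_i=0$, then some moiety $q$ has $q_i>0$ and $q\cdot c=0$. In particular, if $\Q c\in\M^\circ$ then $c\in\Ep$.
\end{lemma}

\begin{proof}
Let $\Ep\ni c^k\to c$, and let $b\ge0$ satisfy $\Q b=\Q c$. Then $(b-c)\cdot\log(c^k/\ci)=0$. Every term of this sum is bounded above, and the $i$-th term tends to $-\infty$ unless $b_i=0$. Hence $\max\{b_i:b\ge0,\ \Q b=\Q c\}=0$. Linear programming duality gives $q\in\K$ with $q\ge0$, $q_i>0$ and $q\cdot c=0$. Now decompose $q$ into moieties.
\end{proof}

\subsection{Local balance laws}
Let $\dd=4\sum_id_i|\nabla\sqrt{c_i}|^2+D(c)$. For $M\ge1$ define
\[
\Theta_M(s)=\int_0^s\theta\Big(\frac{\log\log(e+r)}M\Big)dr,\qquad \xi_M(c)=\theta\Big(\frac{\log(1+|c|^2)}M\Big)c .
\]
The function $\Theta_M$ is bounded and non-decreasing, and $\Theta_M(s)=s$ for $s\le M$. The next two statements are local versions of results of Fischer \cite{Fis17}. They are proved in the Appendix.

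\begin{proposition}\label{prop:laws}
Every renormalised solution satisfies, in distributions and with the natural initial values,
\begin{gather}
\partial_t\Q c=\Delta\Q\DD c,\label{mass}\\
\partial_th(c)-\Delta H(c)\le-\dd,\label{ent}\\
\partial_t\Theta_M(h(c))-\dv\big(\Theta_M'(h(c))\nabla H(c)\big)\le C\dd/M,\label{entM}\\
\big|\partial_t\xi_M(c)-\dv\big(\xi_M'(c)\DD\nabla c\big)-\xi_M'(c)\RR(c)\big|\le C\dd/M.\label{xiM}
\end{gather}
In \eqref{ent}, $\ci$ may be replaced by any point of $\Ep$.
\end{proposition}

The uniformly local bounds allow exponentially decaying test functions. Testing \eqref{ent} with $\omega_R$ and using Gronwall's lemma, we get
\begin{equation}\label{apriori}
\av{h(c(t))}_R+\int_s^t\av\dd_R\le C\av{h(c(s))}_R\le K_1\qquad\text{for }s\le t\le R^2 .
\end{equation}
This holds for all $R>0$, all centres, and all $s,t$ outside a null set of positive times. The constant $K_1$ is independent of $R$ and of the solution.

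\begin{lemma}[Comparison with the ODE]\label{lem:ode}
Let $b$ be a strictly positive solution of $b'=\RR(b)$ on $[0,T]$. There is $C_T$, depending on $b$ and $T$, such that for $R\ge1$ and a.e. $t\le T$,
\[
\av{E(c(t)|b(t))}_R\le C_T\av{E(c_0|b(0))}_R .
\]
\end{lemma}

\begin{remark}\label{rem:exist}
From here on we use only \eqref{mass}--\eqref{xiM}, and the arguments are unchanged if $\dd$ is replaced there by a measure that dominates it. In this form the four relations pass to limits of solutions in expanding cubes. Indeed, \eqref{apriori}, \eqref{xiM} and the Aubin--Lions lemma give a.e. convergence along a subsequence, and $c$ is bounded in $L^{1+2/n}_{loc}$. Such limits exist for every network and all bounded data, and our results on $\R^n$ apply to them as well.
\end{remark}

\subsection{Relaxation in the positive phase}
We measure the fluctuation of the initial masses by
\[
Y_\lambda(x)=\Big|\fint_{x+(-\lambda,\lambda)^n}\Q c_0-\Q\ci\Big| .
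\]

\begin{lemma}[Relaxation of the masses]\label{lem:relax}
For every $\eps>0$ there are $\delta>0$ and $J_0\ge4$ with the following property. Let $\lambda>0$, $J\ge J_0$, $t_1\ge\lambda^2$ and $R^2\ge\sqrt J\,e^Jt_1$. If
\[
\av{Y_\lambda}_R\le\delta\qquad\text{and}\qquad\int_{t_1}^{e^Jt_1}\av{X(c(t))}_R\,\frac{dt}t\le\delta J,
\]
then $\av{h(c(t))}_R\le\eps$ for a.e. $t\in[e^Jt_1,R^2]$.
\end{lemma}

\begin{proof}
By \eqref{apriori} and Chebyshev's inequality for $dt/t$, there is a non-exceptional time $s\in[t_1,e^Jt_1]$ with
\[
s\av{\dd(s)}_R\le3K_1/J,\qquad\av{X(c(s))}_R\le3\delta .
\]
Put $\tau=\sqrt J\,s\le R^2$ and $\bar c=P_\tau c(s)$. Estimate \eqref{apriori} at the scale $\sqrt\tau$ shows that $|\bar c|\le C$ everywhere. Together with \eqref{mass}, it also gives $|\Q\bar c-\Q P_\tau c_0|\le Cs/\tau$. Therefore
\[
|\Q\bar c-\Q\ci|\le Cs/\tau+P_\tau Y_\lambda+C\lambda/\sqrt\tau\le P_\tau Y_\lambda+CJ^{-1/4}.
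\]
Let $V=P_\tau h(c(s))-h(\bar c)$. The Gaussian logarithmic Sobolev inequality \cite{Gro} gives $V\le C\tau P_\tau\dd(s)$, so that $\av V_R\le CJ^{-1/2}$. Since $X$ is Lipschitz, the Csisz\'ar--Kullback--Pinsker inequality gives $X(\bar c)\le P_\tau X(c(s))+C\sqrt V$.

By Lemma \ref{lem:geo}, the continuous function $b\mapsto X(b)+|\Q b-\Q\ci|$ vanishes only at $\ci$. As $\bar c$ is bounded, for every $\eps'>0$ we have
\[
h(\bar c)\le\eps'+C_{\eps'}\big(X(\bar c)+|\Q\bar c-\Q\ci|\big).
\]
Averaging yields $\av{h(c(s))}_R\le C\eps'+C_{\eps'}(\delta+J^{-1/4})$. Choose $\eps'$, then $\delta$ and $J_0$, and apply \eqref{apriori} from time $s$.
\end{proof}

The next lemma passes from large cylinders $Z_r=(t-r^2,t)\times B_r(x)$, with $t\ge r^2$, to unit balls.

\begin{lemma}[From large scales to the unit scale]\label{lem:unit}
For every $\eps>0$ there are $\delta,r_0>0$ such that, if $r\ge r_0$ and $\fint_{Z_r}h(c)\le\delta$, then $\int_{B_1(x)}h(c(s))\le\eps$ for a.e. $s\in(t-1,t)$.
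\end{lemma}

\begin{proof}
Fix a compact neighbourhood $\mathcal N$ of $\ci$ in $\Ep$. We claim that there are $\sigma\in(0,1/4)$ and $\beta_0,r_0,C>0$ with the following property. If $b\in\mathcal N$, $r\ge r_0$, $0<\beta\le\beta_0$ and $\fint_{Z_r}E(c|b)\le\beta^2$, then some $b'\in\Ep$ satisfies
\[
|b'-b|\le C\beta,\qquad\fint_{Z_{\sigma r}}E(c|b')\le\beta^2/4 .
\]
It suffices to verify this for large $k$, after extracting a subsequence, along any sequence with $\beta_k\to0$, $r_k\to\infty$ and $b_k\to b$, with $\sigma$ and $C$ independent of the sequence.

Rescale $Z_{r_k}$ to $Z_1$. Testing \eqref{ent}, relative to $b_k$, with a cut-off gives
\[
\sup_s\int_{B_{3/4}}E(c^k|b_k)+\int_{Z_{3/4}}\big(|\nabla\sqrt{c^k}|^2+r_k^2G(c^k)\big)\le C\beta_k^2,
\]
where the supremum is over the times of $Z_{3/4}$. Hence $u_k=2(\sqrt{c^k/b_k}-1)/\beta_k$ is bounded in $L^\infty L^2\cap L^2H^1$, and so in $L^{2+4/n}(Z_{3/4})$.

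Let $\Pi_k$ be the projection onto $\K$ that is orthogonal for the scalar product with weights $b_k$. Taylor expansion gives
\[
|(I-\Pi_k)u_k|\le C\big(\sqrt{G(c^k)}/\beta_k+\beta_k|u_k|^2\big),
\]
and the right-hand side tends to $0$ in $L^1$. The function $v_k=(c^k/b_k-1)/\beta_k=u_k+\beta_ku_k^2/4$ is bounded in $L^1W^{1,1}$. By \eqref{mass} it satisfies $\partial_t\Pi_kv_k=\Delta\Pi_k\DD v_k$. By the Aubin--Lions lemma, $u_k\to p$ in $L^{2+2/n}$, where $p$ takes values in $\K$ and solves $\partial_tp=\Pi\DD\Delta p$ with $\Pi=\lim\Pi_k$.

On $\K$, the operator $\Pi\DD$ is symmetric, with eigenvalues in $[\min d_i,\max d_i]$. Interior estimates for the heat equation give $p_0\in\K$ with $|p_0|\le C$ and $|p-p_0|\le C\sigma$ on $Z_\sigma$. Take $b_k'=b_k\exp(\beta_kp_0)$. Since $E(c|b')\le C(|\sqrt c-\sqrt{b'}|^2+|\sqrt c-\sqrt{b'}|^{2+2/n})$,
\[
\limsup_k\beta_k^{-2}\fint_{Z_\sigma}E(c^k|b_k')\le C\sigma^2 .
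\]
The claim follows for small $\sigma$.

We may assume that $\sigma r_0\ge2$. Start from $b=\ci$ and $\beta=\sqrt\delta$, and iterate until the radius lies in $[\sigma r_0,r_0)$. All equilibria that occur are within $C\sqrt\delta$ of $\ci$, so $\int_{Z_2}h(c)\le C\delta$. One more application of \eqref{ent} finishes the proof.
\end{proof}

\section{Non-coexistence of positive and boundary equilibria}\label{sec:phase}

This section proves the following statement. It is the only place where (H1) or (H2) is used.

\begin{proposition}[Non-coexistence]\label{prop:phase}
Assume \textup{(H1)} or \textup{(H2)}. Let $\U\subset\R^N_{>0}$ be compact, let $A>1$, and let $\sigma,\eps>0$. There is $R_*$ such that the following holds for every $R\ge R_*$, every centre $z$ and every solution. If
\[
|\{x\in B_{AR}(z):c(t,x)\in\U\}|\ge\sigma R^n\qquad\text{for a.e. }t\in[R^2/A,R^2],
\]
then
\[
\int_{R^2/A}^{R^2}\av{X(c(t))}_{AR,z}\,\frac{dt}t\le\eps .
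\]
\end{proposition}

\subsection{The scaling limit}
Take solutions that satisfy the hypothesis with $R_k\to\infty$ and centres $z_k$. Let $c^k(t,x)$ be the value of the $k$-th solution at $(R_k^2t,z_k+R_kx)$. Then $c^k$ solves \eqref{sys} with reaction term $R_k^2\RR$, and we write $\dd_k$ for its dissipation. Put $I=(1/A,1)$. It suffices to show that, along a subsequence, $X(c^k)\to0$ a.e. in $I\times\R^n$.

By \eqref{apriori}, the functions $h(c^k)$ are bounded in $L^\infty L^1$, and the functions $|\nabla\sqrt{c^k}|^2+R_k^2G(c^k)$ are bounded in $L^1$. Both bounds hold on $I\times B_1(x)$, uniformly in $x$. Hence $c^k$ is bounded in $L^{1+2/n}_{loc}$, and $\nabla c^k$ and $\nabla h(c^k)$ are bounded in $L^p_{loc}$ for some $p>1$. Moreover, $\Delta H(c^k)-\partial_th(c^k)$ are non-negative, locally bounded measures. We apply the Aubin--Lions lemma in the version that allows measures as time derivatives \cite{Mou}. Along a subsequence, and locally in $I\times\R^n$,
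\begin{gather*}
\Q c^k\to m,\qquad h(c^k)\to\eta,\qquad G(c^k)\to0\qquad\text{in }L^1\text{ and a.e.},\\
\Q\DD c^k\rightharpoonup v\ \text{ in }L^pW^{1,p},\qquad|\nabla\sqrt{c^k}|\rightharpoonup g\ \text{ in }L^2,\qquad\dd_k\rightharpoonup\nu\ \text{ as measures}.
\end{gather*}
We may also assume that $\sqrt{c^k}$ converges weakly in $L^2H^1_{loc}$. In the limit, $\partial_tm=\Delta v$. We abbreviate $w_q=w_q(m)$ and $v_q=w_q(v)$. The ratio $v_q/w_q$ lies between the smallest and the largest $d_i$ with $q_i>0$, and
\begin{equation}\label{gradw}
|\nabla\sqrt{w_q}|\le Cg,\qquad|\nabla w_q|+|\nabla v_q|\le C\sqrt{w_q}\,g .
\end{equation}

Let $\chi$ be the indicator function of the \emph{positive phase}
\[
\{(t,x):m\in\M^\circ\text{ and }\eta=S(m)\}.
\]
By \eqref{pyth}, $c^k\to\mathbf e(m)$ a.e. on this set. \emph{Our task is therefore to prove that $\chi=1$ a.e.} On the positive phase the weak limit of $\sqrt{c^k}$ equals $\sqrt{\mathbf e(m)}$. Thus, in the sense of approximate gradients,
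\begin{equation}\label{onphase}
v=\Q\DD\mathbf e(m),\qquad|\nabla\sqrt{\mathbf e(m)}|\le g\qquad\text{a.e. on }\{\chi=1\}.
\end{equation}

At a.e. point the sequence $c^k$ is bounded, and each of its cluster points $c$ satisfies $G(c)=0$, $\Q c=m$ and $h(c)=\eta$. Either $c\in\Ep$, or $c$ has a zero component. By \eqref{pyth} we obtain a gap:
\begin{equation}\label{gap}
m\in\M^\circ\quad\Longrightarrow\quad\eta=S(m)\ \text{ or }\ \eta\ge S(m)+\min_i\mathbf e_i(m).
\end{equation}
For a.e. $t$, the set of $x\in B_A(0)$ with $c^k(t,x)\in\U$ for infinitely many $k$ has measure at least $\sigma$. At such points there is a strictly positive cluster point. Hence
\begin{equation}\label{present}
\chi(t,\cdot)\not\equiv0\qquad\text{for a.e. }t\in I .
\end{equation}

\begin{lemma}[Chain rule for the positive phase]\label{lem:chain}
Let $0\le\varphi\in C_c^\infty(\M^\circ)$. Then
\begin{equation}\label{adm1}
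\nabla(\chi\varphi(m))=\chi\nabla\varphi(m).
\end{equation}
Under \textup{(H1)} we also have
\begin{equation}\label{adm2}
\partial_t(\chi\varphi(m))\ge\dv\big(\chi\,\varphi'(m)\nabla v\big)-\chi\,\varphi''(m)[\nabla m,\nabla v].
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa>0$ be a lower bound for the components of $\mathbf e$ on $\supp\varphi$, and put
\[
\Phi(m,\eta)=\varphi(m)\,\theta\big(3(\eta-S(m))/\kappa\big).
\]
By \eqref{gap}, for a.e. $(t,x)$ the function $\Phi$ coincides with $\chi(t,x)\varphi$ in a neighbourhood of the value $(m,\eta)(t,x)$. The chain rule in $W^{1,p}$ gives \eqref{adm1}.

Now assume (H1), and let $w$ be the linear form that represents a strictly positive conservation law. Then $|c|$, $|\Q c|$ and $w(\Q c)$ are comparable for $c\ge0$. Hence
\begin{equation}\label{gradm}
|\nabla m|+|\nabla v|\le C\sqrt{w(m)}\,g .
\end{equation}
Take $M>\kappa+\max_{\supp\varphi}S$ and put $\tilde\eta=\Theta_M(\eta)$. The local description of $\Phi$ above remains true at $(m,\tilde\eta)$. Passing to the limit in \eqref{entM}, we find
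\[
\partial_t\tilde\eta\le\dv f+C\nu/M,\qquad\text{with }f,\nabla\tilde\eta\in L^2_{loc}.
\]
Mollify in $(t,x)$ at scale $s$, and write $U_s=(m_s,\tilde\eta_s)$ and $F_s=(\nabla v_s,f_s)$. Since $\partial_\eta\Phi\le0$,
\[
\partial_t\Phi(U_s)\ge\dv\big(\Phi'(U_s)F_s\big)-\Phi''(U_s)[\nabla U_s,F_s]-C_\varphi\nu_s/M .
\]
By \eqref{gradm} and the Cauchy--Schwarz inequality, $|\nabla m_s|^2+|\nabla v_s|^2\le Cw(m_s)(g^2)_s$. The factor $w(m_s)$ is bounded on the support of $\Phi(U_s)$. So the quadratic term is dominated by a family that converges in $L^1_{loc}$, and we may let $s\to0$. In the limit all derivatives of $\theta$ disappear, and we obtain \eqref{adm2} up to the error $C_\varphi\nu/M$. Finally let $M\to\infty$.
\end{proof}

\subsection{Comparable diffusion coefficients}

\begin{proof}[Proof of Proposition \ref{prop:phase} under \textup{(H2)}]
Fix a moiety $q$, write $w=w_q$, and let $d$ be the smallest $d_i$ with $q_i>0$. Then $\partial_tw=\Delta(adw)$, where $1\le a\le a_+$ and $a_+$ is the largest of the ratios $d_i/d$ with $q_i>0$. We look for a function
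\[
\zeta(\tau,x)=\tau^{-\alpha}f(s),\qquad s=\frac{|x|^2}{4d\tau},\qquad\text{with}\quad-\partial_\tau\zeta+ad\Delta\zeta\ge0\ \text{ for all }a\in[1,a_+].
\]
In terms of $\psi=-f'/f$, this condition reads
\begin{equation}\label{riccati}
\alpha-s\psi+a\Big(s(\psi^2-\psi')-\frac n2\psi\Big)\ge0\qquad\text{for }s\ge0 .
\end{equation}
The integral of $\zeta(r^2,\cdot)$ is a multiple of $r^{-\gamma}$, where $\gamma=2\alpha-n$. We need $\gamma<1$.

If $n\ge4$, take $\psi=1$ and any $\alpha$ with $na_+<2\alpha<n+1$.

If $n=3$, take $\psi=(9+s)/14$ and $\alpha=783/392$, so that $\gamma=195/196$. The left-hand side of \eqref{riccati} is affine in $a$. Multiplied by $196$, it equals
\[
(s-4)^2(s+12)+\tfrac{21}2\quad\text{for }a=1,\qquad2s^3+22s^2-34s+\tfrac{27}2\quad\text{for }a=2 .
\]
Both expressions are positive, the second because $34^2<4\cdot22\cdot\frac{27}2$.

If $n<3$, integrate the three-dimensional function $\zeta$ over the extra variables. This preserves both the differential inequality and $\gamma$.

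Choose a time $t_0$, arbitrarily close to $\inf I$, with $w(t_0)\not\equiv0$; this is possible by \eqref{present}. Testing the equation for $w$ with $\zeta$ gives, for a.e. $t>t_0$,
\[
\int w(t,y+x)\,\zeta(r^2,x)\,dx\ge\int w(t_0,y+x)\,\zeta(r^2+t-t_0,x)\,dx .
\]
Let $(t,y)$ range over a compact set $Z\subset(t_0,1)\times\R^n$, and let $r\le1$. The right-hand side is then bounded below by a positive constant. So the probability measure $\mu_r$ proportional to $\zeta(r^2,x)\,dx$ satisfies
\[
\int w(t,y+x)\,d\mu_r(x)\ge\kappa r^\gamma .
\]
On the other hand, the uniformly local $L^2$ bound for $\nabla\sqrt w$ gives
\[
\int_Z\int\big|\sqrt w(t,y+x)-\sqrt w(t,y)\big|^2\,d\mu_r(x)\,dy\,dt\le Cr^2 .
\]
Where $w(t,y)\le\kappa r^\gamma/4$, the inner integral is at least $\kappa r^\gamma/4$. Therefore
\[
|Z\cap\{w\le\kappa r^\gamma/4\}|\le Cr^{2-\gamma}.
\]
Since $2-\gamma>\gamma$, we conclude that $1/w\in L^1_{loc}$. By \eqref{gradw}, also $|\nabla w|/w\in L^1_{loc}$.

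Apply \eqref{adm1} to $\varphi=\theta(\delta|m|)\prod_q\theta(\log w_q/\log\delta)$, the product being over all moieties. As $\delta\to0$, we have $\varphi(m)\to1$ a.e. and $\nabla\varphi(m)\to0$ in $L^1_{loc}$. Thus $\nabla\chi=0$, and \eqref{present} gives $\chi=1$.
\end{proof}

\subsection{Arbitrary diffusion coefficients}
We now assume (H1). For $m\in\M$, let $F(m)$ be the set of moieties with $w_q(m)=0$. Near a simple face, the flux of each vanishing moiety is essentially proportional to its own gradient.

\begin{lemma}\label{lem:simple}
Let $m^0\in\M$, and suppose that $F=F(m^0)$ is a simple face. There is a bounded neighbourhood $V$ of $m^0$ such that, for $q\in F$ and a.e. on $\{\chi=1,\ m\in V\}$,
\begin{equation}\label{diag}
|\nabla v_q-a_q\nabla w_q|\le Cw_q\,g,
\end{equation}
for some function $a_q$ with values in $[\min d_i,\max d_i]$.
\end{lemma}

\begin{proof}
Write $c=\mathbf e(m)$ and $\mu=\log(c/\ci)\in\K$. Let $\Sigma$ be the union of the supports of the elements of $F$. By Lemma \ref{lem:geo}, if $V$ is small then the $c_i$ with $i\notin\Sigma$ are bounded below. So \eqref{onphase} gives $|\nabla\mu_i|\le Cg$ for $i\notin\Sigma$.

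A vector of $\K$ supported in $\Sigma$ becomes non-negative after adding a large multiple of $\sum_{q\in F}q$. It is then a combination of moieties supported in $\Sigma$, and these belong to $F$. Hence the vectors of $\K$ supported in $\Sigma$ form the span of $F$. We can therefore write
\[
\mu=\mu'+\sum_{q\in F}\lambda_qq,
\]
where $\mu'$ is a linear function of $(\mu_i)_{i\notin\Sigma}$. In particular $|\mu'|\le C$ and $|\nabla\mu'|\le Cg$.

Suppose that $F=\{q\}$. Then $\nabla c_i=c_i(q_i\nabla\lambda_q+\nabla\mu_i')$. With $a_q=\sum_id_iq_i^2c_i/\sum_iq_i^2c_i$ we get
\[
\nabla v_q-a_q\nabla w_q=\sum_i(d_i-a_q)q_ic_i\nabla\mu_i',
\]
which proves \eqref{diag}.

Suppose instead that there are carriers. Eliminating the $\lambda_q$ gives $c_i=f_i(\mu')\prod_{q\in F}c_{i(q)}^{\,q_i}$, with smooth $f_i$ and integer exponents. If $q_i>0$, it follows that $c_i/c_{i(q)}$ is bounded and has gradient at most $Cg$. Since $w_q/c_{i(q)}\ge1$, the ratio $a_q=v_q/w_q$ satisfies $|\nabla a_q|\le Cg$. This again gives \eqref{diag}.
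\end{proof}

We also need a positivity property in the spirit of Fabes and Stroock \cite{FS}. It is proved in the Appendix.

\begin{lemma}\label{lem:pos}
Let $a$ be measurable, with values in a compact subset of $(0,\infty)$. Let $0\le\varrho\in L^1_{loc}(I\times\R^n)$ satisfy $\partial_t\varrho\ge\Delta(a\varrho)$, and let $\varrho(t)\not\equiv0$ for a.e. $t$. Then $\varrho>0$ a.e.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:phase} under \textup{(H1)}]
Call a smooth, compactly supported function $\varphi\ge0$ on $\M$ \emph{admissible} if \eqref{adm1} and \eqref{adm2} hold. Sums of admissible functions are admissible. Let $q^*$ be a moiety that belongs to all faces that are not simple.

\smallskip
\noindent\textbf{Step 1} (Functions that vanish linearly). Let $F$ be a set of moieties, put $w_F=\sum_{q\in F}w_q$, and let $\varphi=\sum_{q\in F}w_q\varphi_q$ with smooth, compactly supported $\varphi_q$. We claim that, if $(1-\theta(w_F/r))\varphi$ is admissible for all $r>0$, then so is $\varphi$.

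By \eqref{gradw} and \eqref{gradm},
\[
|\varphi|\le Cw_F,\qquad|\varphi'\nabla m|+|\varphi'\nabla v|\le C\sqrt{w_F}\,g .
\]
So all integrands that $\theta(w_F/r)\varphi$ produces in \eqref{adm1} and \eqref{adm2} are bounded by
\[
C(1+g^2)\,\chi\,\mathbf 1_{\{w_F\le2r\}} .
\]
This tends to zero in $L^1_{loc}$ as $r\to0$, because $w_F>0$ on the positive phase. The claim follows.

\smallskip
\noindent\textbf{Step 2} (Removal of the simple faces). Consider the relatively open sets
\[
O_j=\{m\in\M:\ w_{q^*}(m)>0,\ |F(m)|\le j\}.
\]
We prove by induction that every smooth $\varphi\ge0$ with compact support in $O_j$ is admissible. The case $j=0$ is Lemma \ref{lem:chain}.

Let $j\ge1$. By a partition of unity we may assume that $\varphi$ is supported in a small neighbourhood $V$ of a point $m^0\in O_j$ whose face $F=F(m^0)$ has $j$ elements. This face does not contain $q^*$, so it is simple. We take $V$ so small that Lemma \ref{lem:simple} applies and $V\cap\{w_F>0\}\subset O_{j-1}$. For small $\delta>0$ define
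\[
T_\delta=\sum_{q\in F}\log\Big(1+\frac{w_q}\delta\Big),\qquad\Gamma_\delta^2=\sum_{q\in F}\frac{|\nabla w_q|^2}{(w_q+\delta)^2}.
\]
On $V$ we have $0\le T_\delta\le C|\log\delta|$. On $\{\chi=1,\ m\in V\}$, estimate \eqref{diag} gives
\begin{equation}\label{Tdelta}
\begin{gathered}
|T_\delta'\nabla m|+|T_\delta'\nabla v|\le C(\Gamma_\delta+g),\\
-T_\delta''[\nabla m,\nabla v]=\sum_{q\in F}\frac{\nabla w_q\cdot\nabla v_q}{(w_q+\delta)^2}\ge\kappa\Gamma_\delta^2-Cg^2 .
\end{gathered}
\end{equation}

Let $0\le\zeta\le1$ be smooth and compactly supported in $V$, with $\zeta=1$ on $\supp\varphi$. By the induction hypothesis and Step 1, both $\zeta^2T_\delta$ and $\varphi T_\delta$ are admissible. By \eqref{Tdelta} and Young's inequality, on the positive phase,
\begin{align*}
-(\zeta^2T_\delta)''[\nabla m,\nabla v]&\ge\tfrac\kappa2\zeta^2\Gamma_\delta^2-C|\log\delta|\,g^2,\\
|(\zeta^2T_\delta)'\nabla v|&\le C\big(\zeta\Gamma_\delta+|\log\delta|\,g\big).
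\end{align*}
Test \eqref{adm2} for $\zeta^2T_\delta$ with $\psi^2$, where $\psi\in C_c^\infty(I\times\R^n)$. After absorbing the flux term, we obtain
\begin{equation}\label{cap}
\iint\chi\,\psi^2\zeta^2\,\Gamma_\delta^2\le C_\psi|\log\delta| .
\end{equation}

Now use the admissible function $\varphi T_\delta/(j|\log\delta|)$ and let $\delta\to0$. On the positive phase, the factor $T_\delta/(j|\log\delta|)$ converges boundedly to $1$. The terms containing $T_\delta'$ are bounded by $C\chi\zeta(\Gamma_\delta+g)(1+g)/|\log\delta|$, which tends to zero in $L^1_{loc}$ by \eqref{cap}. By \eqref{Tdelta}, the term on the right of \eqref{adm2} that contains $T_\delta''$ is at least $-Cg^2/|\log\delta|$. Hence $\varphi$ is admissible.

\smallskip
\noindent\textbf{Step 3} (The last moiety). By Steps 1 and 2, the function $\varphi=w_{q^*}\theta(|m|/r)$ is admissible for every $r>0$. Its Hessian is $O(1/r)$ and is supported in $\{r\le|m|\le2r\}$. By \eqref{gradm}, the last term of \eqref{adm2} is therefore bounded by $Cg^2\mathbf 1_{\{|m|\ge r\}}$. Letting $r\to\infty$, we get
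\[
\partial_t(\chi w_{q^*})\ge\dv(\chi\nabla v_{q^*}).
\]
Next take the admissible function $\varphi=(1-\theta(rw_{q^*}))\,\theta(|m|/r)$. By \eqref{adm1},
\[
\nabla(\chi\varphi v_{q^*})=\chi\varphi\nabla v_{q^*}+\chi v_{q^*}\nabla\varphi(m).
\]
The last term is bounded by $Cg\,(r^{-1/2}+|m|^{1/2}\mathbf 1_{\{|m|\ge r\}})$. Letting $r\to\infty$ gives $\chi\nabla v_{q^*}=\nabla(\chi v_{q^*})$.

Thus $\varrho=\chi w_{q^*}$ satisfies $\partial_t\varrho\ge\Delta(a\varrho)$, with $\min d_i\le a\le\max d_i$. By \eqref{present} and Lemma \ref{lem:pos}, $\varrho>0$ a.e. Hence $\chi=1$ a.e.
\end{proof}

\section{Convergence to equilibrium in infinite volume}\label{sec:conv}

\subsection{Growth of a nucleus}
Fix $b_0\in\R^N_{>0}$ with $|b_0|\le K$, and let $b(t)$ solve the ODE from $b_0$. By \eqref{GAC}, $b(t)\to b_\infty\in\Ep$. Let $\U\subset\R^N_{>0}$ be a compact neighbourhood of $\{b_\infty,\ci\}$. By Chebyshev's inequality there is $\eps_1>0$, independent of $R$, such that
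\begin{equation}\label{half}
\min\big\{\av{E(c|b_\infty)}_{R,z},\ \av{h(c)}_{R,z}\big\}\le\eps_1\quad\Longrightarrow\quad c\in\U\text{ on at least half of }B_R(z).
\end{equation}

\begin{proposition}\label{prop:grow}
Let $0<\eps\le\eps_1$. There are $\delta,\delta'>0$ and $A_0,\Lambda_0>1$ with the following property. Let $\Lambda\ge\Lambda_0$ and $\lambda>0$, let $R_0$ be sufficiently large in terms of these quantities, and put $R_j=\Lambda^jR_0$. Let $k\ge1$ and assume that
\[
|c_0-b_0|\le\delta'\ \text{ on }B_{A_0R_0}(z),\qquad\av{Y_\lambda}_{R_j,z}\le\delta\ \text{ for }1\le j\le k .
\]
Then every solution satisfies
\begin{equation}\label{chain}
\av{h(c(t))}_{R_j,z}\le\eps\qquad\text{for a.e. }t\in[R_{j-1}^2,R_j^2],\quad1\le j\le k .
\end{equation}
\end{proposition}

\begin{proof}
Let $(\mathcal P_j)$ be the statement that $c(t)\in\U$ on at least half of $B_{R_j}(z)$, for a.e. $t\in[R_j^2/\Lambda^2,R_j^2]$.

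We first prove $(\mathcal P_0)$. For $b$ near $b_\infty$ we have $E(c|b_\infty)\le C(E(c|b)+E(b|b_\infty))$. By Lemma \ref{lem:ode}, for large $T$ and a.e. $s\in[T-1,T]$,
\[
\av{E(c(s)|b_\infty)}_{R_0}\le C_T(\delta'+e^{-A_0/2})+CE(b(s)|b_\infty).
\]
Choose $T$, and then $\delta'$ and $A_0$, so that the right-hand side is small. Estimate \eqref{apriori}, relative to $b_\infty$, then gives $\av{E(c(t)|b_\infty)}_{R_0}\le\eps_1$ for a.e. $t\in[T,R_0^2]$. By \eqref{half}, $(\mathcal P_0)$ holds as soon as $R_0^2\ge\Lambda^2T$.

Take $\delta$ and $J_0$ from Lemma \ref{lem:relax}, and put $\Lambda_0=e^{J_0/2}$ and $J=2\log\Lambda$. Assume $(\mathcal P_{j-1})$ and put $t_1=R_{j-1}^2/\Lambda^2$. Apply Proposition \ref{prop:phase} with $R=R_{j-1}$ and $A=\Lambda^2$, and use $\omega_{R_j}\le\Lambda^n\omega_{AR}$. If $R_0$ is large enough, independently of $j$, we get
\[
\int_{t_1}^{e^Jt_1}\av{X(c(t))}_{R_j}\frac{dt}t\le\delta J,\qquad t_1\ge\lambda^2 .
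\]
Lemma \ref{lem:relax} with $R=R_j$ now gives \eqref{chain} for this $j$. By \eqref{half}, $(\mathcal P_j)$ follows.
\end{proof}

\begin{lemma}\label{lem:end}
Suppose that, for some $\Lambda>1$, $R_0>0$ and $z$, estimate \eqref{chain} holds with $\eps=\eps_1$ for all $j\ge1$. Suppose also that
\begin{equation}\label{mean}
\lim_{\lambda\to\infty}\limsup_{R\to\infty}\av{Y_\lambda}_{R,z}=0,
\end{equation}
where $\lambda$ may be restricted to integers. Then the solution converges to $\ci$.
\end{lemma}

\begin{proof}
Fix $A\ge1$ and $\eps>0$. Take $\delta$ and $J=J_0$ from Lemma \ref{lem:relax}. Choose $\lambda$ such that $\av{Y_\lambda}_R\le\delta$ for all large $R$. For large $T$, put $t_1=T/(\sqrt J\,e^J)$.

By \eqref{half}, for a.e. large $t$ we have $c(t)\in\U$ on half of a ball centred at $z$ whose radius lies in $[\sqrt t,\Lambda\sqrt t]$. So Proposition \ref{prop:phase} applies with $R=\sqrt T$ and with parameters independent of $T$. It gives
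\[
\int_{t_1}^T\av{X(c(t))}_{A\sqrt T}\,\frac{dt}t\to0\qquad\text{as }T\to\infty .
\]
By Lemma \ref{lem:relax}, $\av{h(c(t))}_{A\sqrt T}\le\eps$ for a.e. $t\in[T/2,T]$, once $T$ is large.

Since $\eps$ is arbitrary, the averages of $h(c)$ over the cylinders $(3T/4,T)\times B_{\sqrt T/2}(x)$ tend to zero, uniformly for $|x|\le A\sqrt T$. Lemma \ref{lem:unit}, applied for integer $T$, gives \eqref{conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Take the constants of Proposition \ref{prop:grow} for $\eps=\eps_1$. Choose $\lambda$ so that all cube averages of $\Q c_*$ are within $\delta/2$ of $m_\infty$. Put $R_0=\rho/A_0$ and $z=0$. If $\rho\ge\lambda\sqrt n$, then for all $j\ge1$,
\[
\av{Y_\lambda}_{R_j}\le\delta/2+C(2\rho/R_j)^n\le\delta/2+C(2A_0/\Lambda)^n .
\]
Fix $\Lambda\ge\Lambda_0$ so that this is at most $\delta$. For all large $\rho$, Proposition \ref{prop:grow} then applies with every $k$. Condition \eqref{mean} holds because $c_0-c_*$ is bounded and compactly supported. Lemma \ref{lem:end} finishes the proof.
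\end{proof}

\subsection{Random initial data}

\begin{proof}[Proof of Theorem \ref{thm:rand}]
Choose a strictly positive $b_0$ in the support of the law of a grain. Fix $0<\eps\le\eps_1$ and take the constants of Proposition \ref{prop:grow}.

\smallskip
\noindent\textbf{Step 1} (Nuclei have positive density). By independence, $\mathbb EY_\lambda(x)\le C(\ell/\lambda)^{n/2}$. The weight $\omega_R$ is a mixture of normalised indicator functions of balls. So the ergodic theorem gives, almost surely,
\[
\limsup_{R\to\infty}\av{Y_\lambda}_{R,z}\le C(\ell/\lambda)^{n/2}.
\]
This proves \eqref{mean}. Fix $\lambda$ so that the right-hand side is at most $\delta/8$.

Call $z\in\ell\mathbb Z^n$ \emph{good} if $|c_0-b_0|\le\delta'$ on $B_{A_0R_0}(z)$ and $\av{Y_\lambda}_{R_j,z}\le\delta/2$ for all $j\ge1$. Suppose that $R_0\ge(\lambda+\ell)\sqrt n$. Changing the grains that meet $B_{A_0R_0}(z)$ then changes each $\av{Y_\lambda}_{R_j,z}$, $j\ge1$, by at most $C(2A_0/\Lambda)^n$. Fix $\Lambda\ge\Lambda_0$ so that this is at most $\delta/4$. Then fix $R_0$ so large that Proposition \ref{prop:grow} applies and
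\[
\mathbb P\big(\av{Y_\lambda}_{R_j,z}\le\delta/4\text{ for all }j\ge1\big)\ge1/2 .
\]
With positive probability, all of the finitely many grains that meet $B_{A_0R_0}(z)$ are within $\delta'$ of $b_0$. Conditioning on this event does not affect the other grains. So the conditional probability that $z$ is good is at least $1/2$. By ergodicity, good points exist almost surely.

With $\eps=\eps_1$, Proposition \ref{prop:grow} and Lemma \ref{lem:end} now prove (i).

\smallskip
\noindent\textbf{Step 2} (Large vessels). Since good points exist almost surely, we can fix $k$ so that each $x$ is within distance $R_k$ of a good point with probability greater than $1-\eps$.

Extend a solution in $\Omega=(0,L)^n$ by reflection. If $z\in\Omega$ is farther than a fixed distance from $\partial\Omega$, reflection of the data changes $\av{Y_\lambda}_{R_j,z}$ by at most $\delta/2$ for $j\le k$. Thus Proposition \ref{prop:grow} applies at every such good point. By the ergodic theorem, almost surely for all large $L$, we conclude that
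\[
\av{h(c(t))}_{R_k,x}\le e\,\eps\qquad\text{for a.e. }t\in[R_{k-1}^2,R_k^2],
\]
for all $x\in\Omega$ outside a set of relative measure $2\eps$. On that set we use the bound $K_1$. Average over $x\in\Omega$, and recall that the total entropy does not increase. With $T=R_k^2$ we obtain
\begin{equation}\label{small}
\fint_\Omega h(c(t))\le C\eps\qquad\text{for a.e. }t\ge T .
\end{equation}

\smallskip
\noindent\textbf{Step 3} (Exponential decay). Let $\bar c=\fint_\Omega c(t)$. If $\eps$ is small, \eqref{small} shows that $\bar c$ and $c^\Omega=\mathbf e(\Q\bar c)$ are close to $\ci$. In that region, $\dist(\log(\bar c/\ci),\K)^2\le CG(\bar c)$. Since $\bar c-c^\Omega$ is orthogonal to $\K$,
\[
|\bar c-c^\Omega|^2\le C(\bar c-c^\Omega)\cdot\log(\bar c/c^\Omega)\le C|\bar c-c^\Omega|\sqrt{G(\bar c)} .
\]
Hence $E(\bar c|c^\Omega)\le CG(\bar c)$.

The function $\sqrt G$ is locally Lipschitz in $\sqrt c$, so $G(\bar c)\le C(G(c)+|\sqrt c-\sqrt{\bar c}|^2)$ pointwise. We argue as in \cite{DFT}, using the additivity of the entropy and the logarithmic Sobolev inequality on the cube. For $L\ge1$ this gives
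\[
\fint_\Omega E(c|c^\Omega)=\fint_\Omega E(c|\bar c)+E(\bar c|c^\Omega)\le CL^2\fint_\Omega\dd .
\]
Moreover, $\fint_\Omega E(c|c^\Omega)=\fint_\Omega h(c)-h(c^\Omega)\le C\eps$. Gronwall's lemma now gives (ii), after renaming $\eps$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:laws}]
Inequality \eqref{xiM} follows from \eqref{ren} and the bound $|\xi_M''(c)|\le C/(M(1+|c|))$.

Next use $\xi(c)=\Theta_M(h(c+\delta))$ in \eqref{ren}, where $\delta>0$ is added to each component. We have
\[
|\Theta_M''(s)|\le\frac C{M(e+s)\log(e+s)},\qquad\sum_ic_i\log^2\frac{c_i}{c_{\infty,i}}\le C(e+h)\log(e+h).
\]
So the term containing $\Theta_M''$ is at most $C|\nabla\sqrt c|^2/M$. On the bounded support of $\xi'$, the reaction term equals $-\Theta_M'D(c+\delta)+O(\delta|\log\delta|)$. Let $\delta\to0$, using Fatou's lemma for the reaction term and dominated convergence for the others. This gives
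\[
\partial_t\Theta_M(h)-\dv(\Theta_M'(h)\nabla H)+\Theta_M'(h)\,\dd\le C|\nabla\sqrt c|^2/M,
\]
and \eqref{entM} follows.

Since $c\in L^{1+2/n}_{loc}$, we have $\nabla H\in L^1_{loc}$. Letting $M\to\infty$ gives \eqref{ent}. The same proof applies with $\ci\exp(\lambda q)$ in place of $\ci$, for $q\in\K$ and $\lambda\in\R$. Up to constants, this replaces $h$ by $h-\lambda q\cdot c$ and $H$ by $H-\lambda q\cdot\DD c$, and it leaves $\dd$ unchanged. Letting $\lambda\to\pm\infty$ gives \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
Put $p=\log(b/\ci)$. Following \cite{Fis17}, consider the adjusted relative entropy
\[
\tilde E=h(c)-h(b)-p\cdot(\xi_M(c)-b)=E(c|b)+p\cdot(c-\xi_M(c)).
\]
For large $M$, this is comparable to $E(c|b)$, and $\tilde E\ge|c|$ wherever $\xi_M(c)\ne c$. By \eqref{ent} and \eqref{xiM}, again for large $M$,
\[
\partial_t\tilde E\le\Delta\sum_id_i\Psi(c_i;b_i)+p\cdot\dv\big((I-\xi_M'(c))\DD\nabla c\big)-\tfrac12(\dd-D(c))+\mathcal R,
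\]
where
\[
\mathcal R=-\tfrac12D(c)-p\cdot\xi_M'(c)\RR(c)-\frac{\RR(b)}b\cdot(\xi_M(c)-b)-\tfrac12D(c)\,\mathbf 1_{\{\xi_M=\mathrm{id}\text{ near }c\}} .
\]
Here we used that the error in \eqref{xiM} comes only from the gradient part $\dd-D(c)$ of the dissipation. This remains true for the limits of Remark \ref{rem:exist}, by Fatou's lemma.

For $c$ near $b$,
\[
\mathcal R=\RR(c)\cdot\log(c/b)-\RR(b)\cdot(c-b)/b=O(|c-b|^2).
\]
Elsewhere, $\mathcal R$ is bounded above and $\tilde E$ is bounded below by a positive constant. Hence $\mathcal R\le C\tilde E$ everywhere.

Test with $\omega_R$. The first term contributes at most $C\av{\tilde E}_R$. By Young's inequality, the second contributes at most $\frac12\av{\dd-D(c)}_R+C\av{\tilde E}_R$. Gronwall's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pos}]
We first show that $\varrho(t)$ has positive mass in every ball, for a.e. $t$. Let $\zeta=\tau^{-\alpha}u_+^2$, where $u=1-|x-y|^2/(A\tau)$. Where $u>0$,
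\[
\tau^{\alpha+1}(-\partial_\tau\zeta+a\Delta\zeta)=\alpha u^2-2u(1-u)+\frac aA\big(8(1-u)-4nu\big).
\]
This is non-negative if $\alpha=\alpha(A)$ is large. Fix an earlier time $t_0$ with $\varrho(t_0)\not\equiv0$. Test the inequality over times $s\in(t_0,t)$ with $\zeta$, taking $\tau=t-s+r^2/A$. At time $t$ the test function is supported in $\overline{B_r(y)}$. For large $A$, its integral against $\varrho(t_0)$ is positive. Hence $\int_{B_r(y)}\varrho(t)>0$.

Now suppose that $\varrho$ vanishes on a set of positive measure. For every $\eps>0$ there are then a cylinder $Z=(s,s+r^2)\times B_r(y)$, compactly contained in $I\times\R^n$, and a compact set $N_0\subset Z$, such that $\varrho=0$ on $N_0$ and $|Z\setminus N_0|\le\eps|Z|$. Let $f\in C_c^\infty(Z)$ satisfy $\mathbf 1_{N_0}\le f\le1$.

Let $j_\delta$ be a mollifier, and put
\[
\varrho^\delta=\varrho*j_\delta+\delta,\qquad a^\delta=\frac{(a\varrho)*j_\delta+\delta\inf a}{\varrho^\delta}.
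\]
These functions are smooth, $a^\delta$ obeys the same bounds as $a$, and $\partial_t\varrho^\delta\ge\Delta(a^\delta\varrho^\delta)$. Let $\phi\ge0$ solve $-\partial_t\phi-a^\delta\Delta\phi=f$ in $Z$, with zero lateral and final values.

The function $\psi=(s+r^2-t)(1-|x-y|^2/r^2)$ has the same boundary values, and $-\partial_t\psi-a^\delta\Delta\psi\le C_0:=1+2n\sup a$. The Aleksandrov--Bakelman--Pucci--Krylov--Tso maximum principle \cite{Tso} gives
\[
\psi/C_0-\phi\le Cr^{n/(n+1)}\|1-f\|_{L^{n+1}(Z)}\le Cr^2\eps^{1/(n+1)},
\]
where $C$ depends only on $n$ and the bounds for $a$. So for small $\eps$ we have $\phi\ge\kappa r^2$ on $Z'=(s,s+r^2/2)\times B_{r/2}(y)$, uniformly in $\delta$ and $f$.

The outer normal derivative of $\phi$ is non-positive. Integration by parts therefore gives $\int_{B_r(y)}\varrho^\delta(t)\phi(t)\le\int_Z\varrho^\delta f$ for every $t\in(s,s+r^2)$. Averaging over $t\in(s,s+r^2/2)$, we get
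\[
2\kappa\int_{Z'}\varrho^\delta\le\int_Z\varrho^\delta f .
\]
Let $\delta\to0$, and then let $f$ decrease to $\mathbf 1_{N_0}$. This gives $\int_{Z'}\varrho=0$, which contradicts the first part of the proof.
\end{proof}

\end{document}
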